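\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{cite}

\makeatletter
\@namedef{subjclassname@2020}{%
  \textup{2020} Mathematics Subject Classification}
\makeatother

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dm}{d_{\mathrm{m}}}
\newcommand{\wpx}{\mathcal{W}_p(X)}
\newcommand{\wox}{\mathcal{W}_1(X)}
\newcommand{\dwp}{d_{W_p}}
\newcommand{\dwo}{d_{W_1}}

\title[A short proof of Wasserstein rigidity for the maximum metric]{A short proof of Wasserstein rigidity over the plane and the square with the maximum metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
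\subjclass[2020]{Primary: 54E40; 46E27. Secondary: 60B05.}
\keywords{optimal transport, Wasserstein spaces, isometric rigidity, maximum norm}

\begin{document}

\begin{abstract}
Balogh, Kiss, Titkos and Virosztek proved that, for every $p\geq1$, the $p$-Wasserstein spaces over $\R^2$ and $[-1,1]^2$ with the maximum metric are isometrically rigid. We give a short, elementary proof which treats the two spaces together and needs no knowledge of Wasserstein isometries in dimension one. For $p=1$, we find the number of atoms of a measure by counting the pairwise opposite directions in which one can leave it. For $p>1$, we read off the atoms from the kinks of the distance to Dirac masses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}

Every isometry of a metric space acts isometrically on the Wasserstein spaces over it, and one may ask whether these spaces have any further symmetries. Kloeckner \cite{K} discovered that the quadratic Wasserstein space over Euclidean space does, and Geh\'er, Titkos and Virosztek \cite{GTV1} found the same for the $1$-Wasserstein space over an interval. In many other settings there are none; see \cite{BK,GTV2} and the recent papers \cite{BSTV,BSTV2,L,S}. This note concerns the plane and the square with the maximum metric, where geodesics branch. These spaces were treated by Balogh, Kiss, Titkos and Virosztek \cite{BKTV}, and our purpose is to simplify the proof of their theorem.

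We first fix the notation. Let $(X,d)$ be a complete separable metric space and let $p\geq1$. The space $\wpx$ consists of the Borel probability measures on $X$ with finite $p$-th moment, and its metric is
$$
\dwp(\mu,\nu)=\min\big(\mathbb{E}\,d(U,V)^p\big)^{1/p},
$$
the minimum being taken over pairs of random points $U,V$ with laws $\mu,\nu$. A minimizing pair is called \emph{optimal}. From the theory of optimal transport we need only that the minimum is attained, that $\dwp$ is a metric, and that finitely supported measures are dense \cite[Chapters 4 and 6]{Villani}. An \emph{isometry} is a distance-preserving bijection, and $T_\#\mu$ is the push-forward of $\mu$ by a map $T$. We write $\dm(x,y)=\max\{|x_1-y_1|,|x_2-y_2|\}$.

\begin{theorem}[\cite{BKTV}]\label{T:main}
Let $X$ be $\R^2$ or $Q=[-1,1]^2$ with the metric $\dm$, and let $p\geq1$. Then $\wpx$ is isometrically rigid: every isometry $\Phi$ of $\wpx$ equals $T_\#$ for a unique isometry $T$ of $X$.
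\end{theorem}

The proof in \cite{BKTV} reduces the problem to measures on the two diagonals by a Radon transform and a perturbation argument. It then gives four separate arguments, according to the choice of $X$ and to whether $p=1$. These rest on the classification of Wasserstein isometries over the line and the interval \cite{GTV1,K}, and Kloeckner's exotic isometries have to be excluded when $p=2$. We use none of these steps, and work with Dirac masses instead.

\begin{definition}
The space $\wpx$ is \emph{Dirac rigid} if each of its isometries maps Dirac masses to Dirac masses.
\end{definition}

Section \ref{s:reduction} shows that Dirac rigidity suffices, and Section \ref{s:main} establishes it. Theorem \ref{T:main} is thus the combination of Propositions \ref{P:reduction}, \ref{P:one} and \ref{P:more}.

The main new ingredient is Lemma \ref{L:star}, a metric way to count atoms, which settles both steps for $p=1$. Several other ideas are borrowed. Detecting Dirac masses by dilations is done in \cite[Lemma 3.5]{GTV2}, and for norms on $\R^n$ and $p>1$ in \cite{BKTV} and \cite[Section 2]{BSTV}; Proposition \ref{P:more} adapts that argument so that it covers the square. Recovering atoms from finite differences of the distance to Dirac masses is a method of \cite{GTV2}. Testing an isometry on measures with distinct weights and distinct projections comes from \cite{BKTV}, which follows \cite{BK}.

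It is convenient to change coordinates. The map $x\mapsto\frac12(x_1+x_2,x_1-x_2)$ carries $\dm$ to the metric
$$
d(x,y)=\|x-y\|,\qquad \|x\|=|x_1|+|x_2|,
$$
and $Q$ to $D=\{x:\|x\|\leq1\}$. \emph{From now on, $X$ is $\R^2$ or $D$ with the metric $d$.} We denote the interior of $X$ by $X^\circ$, closed balls of the plane by $B(x,r)$, and the usual scalar product by $\langle\cdot,\cdot\rangle$. We put $E=\{\pm e_1,\pm e_2\}$, where $e_1,e_2$ is the standard basis.

\section{Dirac rigidity implies rigidity}\label{s:reduction}

This section is devoted to the following reduction.

\begin{proposition}\label{P:reduction}
Let $p\geq1$. If $\wpx$ is Dirac rigid, then it is isometrically rigid.
\end{proposition}

We need three lemmas. Say that $\nu$ lies \emph{between} $\mu$ and $\eta$ if $\nu\notin\{\mu,\eta\}$ and
$$
\dwp(\mu,\eta)=\dwp(\mu,\nu)+\dwp(\nu,\eta).
$$
Isometries preserve this relation. The first lemma expresses it in terms of points.

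\begin{lemma}\label{L:between}
Let $\nu$ lie between $\mu$ and $\eta$. Let $U,V,Z$ have laws $\mu,\nu,\eta$, and suppose that $(U,V)$ and $(V,Z)$ are optimal. Then
$$
d(U,Z)=d(U,V)+d(V,Z)\quad\text{almost surely.}
$$
If $p>1$, there is also a constant $c>0$ such that $d(V,Z)=c\,d(U,V)$ almost surely.
\end{lemma}

\begin{proof}
All inequalities in the chain
$$
\dwp(\mu,\eta)\leq\|d(U,Z)\|_{L^p}\leq\|d(U,V)+d(V,Z)\|_{L^p}\leq\dwp(\mu,\nu)+\dwp(\nu,\eta)
$$
must be equalities. The middle one gives the first claim. The last one is Minkowski's inequality for two nonzero functions, and its equality case gives the second claim.
\end{proof}

The second lemma concerns $p=1$. A \emph{star} at $\nu\in\wox$ is a finite family of measures such that $\nu$ lies between any two of them. Let $s(\nu)$ be the supremum of the sizes of stars at $\nu$. Clearly $s(\Phi(\nu))=s(\nu)$ for every isometry $\Phi$.

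Call $e\in E$ \emph{admissible} at $x\in X$ if $x+te\in X^\circ$ for all small $t>0$, and let $k(x)$ be the number of admissible vectors at $x$. Then $k(x)=4$ on $X^\circ$. On the boundary of $D$ we have $k(x)\geq1$, since any $e$ with $\langle x,e\rangle<0$ is admissible.

\begin{lemma}\label{L:star}
Every $\nu\in\wox$ satisfies
$$
\sum_{x\in\supp\nu}k(x)\ \leq\ s(\nu)\ \leq\ 4\,\#\supp\nu .
$$
In particular, $s(\nu)=4\,\#\supp\nu$ whenever $\supp\nu\subseteq X^\circ$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} We may assume that $\supp\nu$ is finite. Let $\eta_1,\dots,\eta_N$ be a star at $\nu$ with $N\geq2$. Take $V$ with law $\nu$ and $Z_i$ with law $\eta_i$, so that each $(V,Z_i)$ is optimal and the $Z_i$ are conditionally independent given $V$. Since $\eta_i\neq\nu$, for each $i$ there is a pair $(x,e)\in\supp\nu\times E$ with
$$
\mathbb{P}\big(V=x,\ \langle Z_i-x,e\rangle>0\big)>0 .
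$$
Suppose that one pair serves two indices $i\neq j$. By conditional independence, with positive probability $Z_i-V$ and $Z_j-V$ have a coordinate of the same nonzero sign. On this event $d(Z_i,Z_j)<d(Z_i,V)+d(V,Z_j)$, contrary to Lemma \ref{L:between}. Hence $N\leq4\,\#\supp\nu$.

\emph{Lower bound.} Fix finitely many pairs $(x,e)$ with $x\in\supp\nu$ and $e$ admissible at $x$. We construct a star with one member for each pair. Choose $t>0$ so small that all the points $x+te$ are in $X^\circ$ and distinct points $x$ are at least $8t$ apart. Then choose $r\in(0,t)$ so that all the balls $B(x+te,r)$ lie in $X$.

Put $m_x=\nu(B(x,r))>0$. Let $\eta_{x,e}$ be obtained from $\nu$ by translating the mass in $B(x,r)$ by $te$. Then $\dwo(\nu,\eta_{x,e})\leq tm_x$, and $\eta_{x,e}\neq\nu$ because the barycentre has moved.

For two different pairs $(x,e)$ and $(x',e')$, there is a $1$-Lipschitz function $f$ on the plane with
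$$
f(z+te)-f(z)=t\ \text{ on }B(x,r),\qquad f(z+te')-f(z)=-t\ \text{ on }B(x',r).
$$
Indeed, if $x=x'$, take $f(z)=\langle z,e\rangle$ when $e'=-e$, and $f(z)=\langle z,e-e'\rangle$ when $e'\perp e$. If $x\neq x'$, put $f(z)=\langle z-x,e\rangle$ on $B(x,2t)$ and $f(z)=-\langle z-x',e'\rangle$ on $B(x',2t)$. These balls are at least $4t$ apart and $|f|\leq2t$ on both, so $f$ is $1$-Lipschitz on their union. Like any real $1$-Lipschitz function on a subset of a metric space, it has a $1$-Lipschitz extension to the whole space \cite{M}.

Integrating $f(z)-f(z')\leq d(z,z')$ against an optimal coupling, we get
\begin{align*}
\dwo(\eta_{x,e},\eta_{x',e'})&\geq\int f\dd\eta_{x,e}-\int f\dd\eta_{x',e'}=tm_x+tm_{x'}\\
&\geq\dwo(\eta_{x,e},\nu)+\dwo(\nu,\eta_{x',e'}).
\end{align*}
The reverse inequality is the triangle inequality, so the measures $\eta_{x,e}$ form a star.
\end{proof}

The third lemma holds for all $p\geq1$. It computes the kinks of the function
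$$
F_\mu(y)=\dwp^p(\mu,\delta_y)=\int d(x,y)^p\dd\mu(x),\qquad y\in X.
$$

\begin{lemma}\label{L:kink}
For $\mu\in\wpx$, $y\in X^\circ$ and $j\in\{1,2\}$,
$$
\lim_{h\downarrow0}\frac{F_\mu(y+he_j)+F_\mu(y-he_j)-2F_\mu(y)}{2ph}=\int_{\{x\,:\,x_j=y_j\}}d(x,y)^{p-1}\dd\mu(x),
$$
where the integrand is identically $1$ if $p=1$.
\end{lemma}

\begin{proof}
Fix $x$. The function $g(h)=d(x,y+he_j)^p$ is convex, so the quotient $(g(h)+g(-h)-2g(0))/(2ph)$ is nonnegative and nondecreasing in $h>0$. If $x_j\neq y_j$, then $g$ is differentiable at $0$, and the quotient tends to $0$ as $h\downarrow0$. If $x_j=y_j$, then $g(h)=(d(x,y)+|h|)^p$, and the quotient tends to $d(x,y)^{p-1}$. Now integrate in $x$ and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:reduction}]
Let $\Phi$ be an isometry. Both $\Phi$ and $\Phi^{-1}$ preserve Dirac masses, so $\Phi(\delta_x)=\delta_{T(x)}$ defines an isometry $T$ of $X$. This is the only $T$ for which $\Phi=T_\#$ can hold. After replacing $\Phi$ by $(T^{-1})_\#\circ\Phi$, we may assume that $\Phi$ fixes all Dirac masses, and we must prove that it is the identity.

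Consider measures $\mu=\sum_{i=1}^Na_i\delta_{x^i}$ such that
\begin{itemize}
\item the weights $a_i>0$ are pairwise distinct;
\item no two of the points $x^i$ share a coordinate $x_1$ or a coordinate $x_2$;
\item the grid $G=\{(x^i_1,x^l_2):1\leq i,l\leq N\}$ misses the boundary of $X$.
\end{itemize}
Any finitely supported measure acquires these properties after an arbitrarily small perturbation. Such measures are therefore dense, and it suffices to show that $\nu=\Phi(\mu)$ equals $\mu$.

Since $\Phi$ fixes Dirac masses, $F_\nu=F_\mu$. Let $C_i$ be the vertical line through the point $x^i\in X^\circ$. Lemma \ref{L:kink} gives
\begin{equation}\label{eq:column}
\int_{C_i}d(x,y)^{p-1}\dd\nu(x)=a_i\,d(x^i,y)^{p-1}\qquad\text{for all }y\in C_i\cap X^\circ .
\end{equation}

Suppose that $p>1$. Taking $y=x^i$ in \eqref{eq:column} gives $\nu(C_i\setminus\{x^i\})=0$. Any other choice of $y$ then gives $\nu(\{x^i\})=a_i$. As $\sum_ia_i=1$, we obtain $\nu=\mu$.

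Suppose that $p=1$. Now \eqref{eq:column} says that $\nu(C_i)=a_i$, and likewise the horizontal line through $x^i$ has $\nu$-mass $a_i$. Hence $\supp\nu\subseteq G\cap X\subseteq X^\circ$, and Lemma \ref{L:star} yields
$$
4\,\#\supp\nu=s(\nu)=s(\mu)=4N .
$$
So each of the $N$ columns and each of the $N$ rows of $G$ contains exactly one atom of $\nu$. The atom on $C_i$ has mass $a_i$, and the only row of mass $a_i$ is the one through $x^i$. This atom is therefore $x^i$, and again $\nu=\mu$.
\end{proof}

\section{Proof of the main result}\label{s:main}

It remains to prove Dirac rigidity. To deal with the boundary of $D$ we use one observation.

\begin{lemma}\label{L:centre}
For every $p\geq1$, all isometries of $\mathcal{W}_p(D)$ fix $\delta_0$.
\end{lemma}

\begin{proof}
Every measure on $D$ is within distance $1$ of $\delta_0$. It is enough to check that no other measure $\mu$ has this property. For $x\in D$ we have $\sum_{e\in E}d(x,e)=4+2\|x\|$. Hence such a $\mu$ satisfies
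$$
4\geq\sum_{e\in E}\dwp(\mu,\delta_e)\geq\sum_{e\in E}\int d(x,e)\dd\mu(x)=4+2\int\|x\|\dd\mu(x),
$$
which forces $\mu=\delta_0$.
\end{proof}

\subsection{Dirac rigidity for $p=1$}

Here the count of Lemma \ref{L:star} applies directly.

\begin{proposition}\label{P:one}
The space $\wox$ is Dirac rigid.
\end{proposition}

\begin{proof}
Let $\Phi$ be an isometry, let $y\in X^\circ$, and put $\nu=\Phi(\delta_y)$. The support of $\nu$ contains a point of $X^\circ$. This is trivial for $X=\R^2$, while for $X=D$ Lemma \ref{L:centre} gives
$$
\int\|x\|\dd\nu(x)=\dwo(\delta_0,\nu)=\dwo(\delta_0,\delta_y)=\|y\|<1 .
$$
That point contributes $4$ to the sum in Lemma \ref{L:star}, and any further point of the support would contribute at least $1$. Since $s(\nu)=s(\delta_y)=4$, the measure $\nu$ is a Dirac mass. The Dirac masses form a complete, hence closed, subset of $\wox$, so the conclusion extends by continuity to all $y\in X$.
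\end{proof}

\subsection{Dirac rigidity for $p>1$}

In this case we use dilations and the second part of Lemma \ref{L:between}.

\begin{proposition}\label{P:more}
The space $\wpx$ is Dirac rigid for every $p>1$.
\end{proposition}

\begin{proof}
Let $\Phi$ be an isometry, and suppose that the support of $\mu=\Phi(\delta_x)$ contains two points $u\neq u'$. Choose $y\in X^\circ\setminus\{0\}$ so close to $u$ that $d(u,y)<d(u',y)$. Put $\nu=\Phi^{-1}(\delta_y)$, and note that $\nu\neq\delta_x$.

We claim that, for some $\lambda>1$, the dilation $H(z)=x+\lambda(z-x)$ maps $\supp\nu$ into $X$. Only $X=D$ needs an argument. There $\delta_y$ lies between $\delta_0$ and $\delta_{y/\|y\|}$, so by Lemma \ref{L:centre} the measure $\nu$ lies between $\delta_0$ and some other measure. Lemma \ref{L:between} with $U=0$ gives $(1+c)\|V\|=\|Z\|\leq1$ almost surely. Thus $\supp\nu\subseteq B(0,1/(1+c))$, and any $\lambda$ close enough to $1$ will do.

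The measure $\eta=H_\#\nu$ satisfies
$$
\dwp(\delta_x,\eta)=\lambda\,\dwp(\delta_x,\nu),\qquad\dwp(\nu,\eta)\leq(\lambda-1)\,\dwp(\delta_x,\nu).
$$
By the triangle inequality, $\nu$ lies between $\delta_x$ and $\eta$. Consequently, $\delta_y$ lies between $\mu$ and $\Phi(\eta)$. Apply Lemma \ref{L:between} to this triple, with $V=y$ and with $U$ and $Z$ independent. The independent random variables $d(y,Z)$ and $c\,d(U,y)$ agree almost surely, so they are almost surely constant. Hence $d(\cdot,y)$ is constant on $\supp\mu$, which contradicts the choice of $y$.
\end{proof}

Propositions \ref{P:reduction}, \ref{P:one} and \ref{P:more} together prove Theorem \ref{T:main}.

\section{Final remarks and open questions}

The same proof gives rigidity for all $p\geq1$ when $X$ is $\R^n$ with the $\ell_1$-norm, or its closed unit ball, for any $n\geq2$. The set $E$ then has $2n$ elements, so the count $4$ becomes $2n$. Rows and columns become hyperplanes $\{x_j=\mathrm{const}\}$, and $G$ becomes the product of the $n$ coordinate projections of $\supp\mu$. The identity in Lemma \ref{L:centre} reads
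$$
\sum_{e\in E}d(x,e)=2n+2(n-1)\|x\| .
$$
The case $X=\R^n$, $p=2$ is among the results announced in the introduction of \cite{BSTV}.

This identity also shows why the square behaves differently from the interval. For $n=1$ its last term vanishes, and in $\mathcal{W}_1([-1,1])$ the measure $\frac12(\delta_{-1}+\delta_1)$ is within distance $1$ of every measure, just as $\delta_0$ is. The mass-splitting isometry of \cite{GTV1} exchanges these two measures.

For $n\geq3$ the maximum norm on $\R^n$ is not isometric to the $\ell_1$-norm, so our argument does not cover it. Stars make sense over any metric space, however. It would be interesting to know whether counting them proves the rigidity of the $1$-Wasserstein space over every finite-dimensional normed space.

\end{document}
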